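\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{remk}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\zz}{\mathbb Z}
\newcommand{\rr}{\mathbb R}
\newcommand{\ff}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Packings on a Torus and Conflict-Avoiding Codes of Weight Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the size of an optimal equi-difference conflict-avoiding code of weight $4$ for every length prime to $30$. For a prime length $p$ it is $(p-1)/6-W(p)/3$, where $W(p)$ is read off from the lattice of multiplicative relations between $2$ and $3$ modulo $p$. We then show that unrestricted codes recover three quarters of this loss. Their optimal size is exactly $(p-1)/6-W(p)/12$ for every prime $p=x^2+576y^2$, and the same formula holds for all primes with an error $o(W(p))+O(p^{5/12})$. The proofs combine character sums with an exact formula for the independence number of an arbitrary finite quotient of the triangular lattice.
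\end{abstract}

\maketitle

\section{Introduction}

Conflict-avoiding codes are transmission schedules for a collision channel without feedback. For a subset ${\bf x}$ of $\zz/m\zz$, write $\Delta({\bf x})$ for its set of nonzero differences. A \emph{conflict-avoiding code} (CAC) of length $m$ and weight $w$ is a family of $w$-subsets, called \emph{codewords}, whose difference sets are pairwise disjoint. A codeword is \emph{equi-difference} if it is an arithmetic progression. The basic problem is to find the largest size $M(m,w)$ of a CAC. We write $M^e(m,w)$ for the largest size of a CAC whose codewords are all equi-difference.

For weight $3$ and a prime length $p$, the problem is governed by the subgroup $\langle-1,2\rangle$ of $\ff_p^\times$. An optimal equi-difference code misses at most one pair $\pm a$ in each coset. Fu, Lo and Shum \cite{FLS} proposed to cover the missed pairs, three at a time, by further codewords. Following Ma, Zhao and Shen \cite{MZS}, Hsia, Li and Sun \cite{HLS1,HLS2} turned this step into the solvability of a diagonal equation and treated it with character sums. See \cite{HWST} for recent work on composite lengths. We do not address the weight $3$ conjectures of \cite{FLS,MZS}. Our purpose is to carry out the same programme for weight $4$, where already its first step was open.

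The difference set of $\{0,a,2a,3a\}$ is $\pm\{a,2a,3a\}$, and one has $M(p,4)\le(p-1)/6$. Codes attaining this bound exist under a cubic residue condition on $2$ and $3$; see \cite{MMSJ,XL}. Optimal equi-difference codes of weight $4$ for further families of lengths are given in \cite{LFL,LMJ}. The equi-difference problem also arises for codes correcting an error of limited magnitude. In that setting it was expressed as the independence number of a Cayley graph, and lower bounds were obtained, in \cite{YZZG,YCFG}. To our knowledge, neither $M^e(p,4)$ nor $M(p,4)$ had been determined for an infinite family of primes at which the bound $(p-1)/6$ fails to be attained.

The answer depends on the shape of a lattice, and not only on the index of a subgroup. Put
\[
\LL=\{x\in\zz^3\mid x_1+x_2+x_3=0\},
\]
and let $\Lambda\subseteq\LL$ be a sublattice of finite index $n$. Call a real $3\times3$ matrix $A=(a_{ij})$ \emph{admissible} if its rows lie in the coset $\Lambda+\frac n3(2,-1,-1)$ and add up to zero. For such a matrix and $\pi\in S_3$, set
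\[
k(A)=\frac3n(a_{11}a_{22}-a_{12}a_{21}),\qquad T_\pi(A)=a_{1\pi(1)}+a_{2\pi(2)}+a_{3\pi(3)},
\]
and define
\begin{equation}\label{eq:h}
F(A)=\max_{\pi\in S_3}\bigl(T_\pi(A)-\sgn(\pi)k(A)\bigr),\qquad h(\Lambda)=\min_{A\text{ admissible}}F(A).
\end{equation}
We shall see that $k(A)$ is an integer and that the minimum is attained at a matrix with $|k(A)|\le1$.

For $q>1$ prime to $6$, let $\ell_q$ be the index of $\langle-1,2,3\rangle$ in $(\zz/q\zz)^\times$, and put
\[
\Lambda_q=\{x\in\LL\mid 2^{x_2}3^{x_3}\equiv\pm1 \pmod q\},\qquad W(q)=\ell_q\,h(\Lambda_q).
\]

\begin{thmA}\label{thmA}
If $m>1$ is prime to $30$, then
\[
M^e(m,4)=\frac{m-1}6-\frac13\sum_{q\mid m,\ q>1}W(q).
\]
\end{thmA}

Thus an optimal equi-difference code of prime length $p$ misses $W(p)$ pairs $\pm a$. Any other codeword needs at least four pairs, and a \emph{parallelogram} $\{0,a,b,a+b\}$ needs only $\pm a$, $\pm b$, $\pm(a+b)$ and $\pm(a-b)$. The next two theorems say that the missed pairs can be arranged into parallelograms.

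\begin{thmA}\label{thmB}
For every prime $p\ge11$,
\[
M(p,4)\le M^e(p,4)+\Bigl\lfloor\frac{W(p)}4\Bigr\rfloor\le\frac{p-1}6-\frac{W(p)}{12}.
\]
If $4\mid\ell_p$, that is, if $p=x^2+576y^2$ with $x,y\in\zz$, then
\[
M(p,4)=\frac{p-1}6-\frac{W(p)}{12}.
\]
\end{thmA}

\begin{thmA}\label{thmC}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that every prime $p\ge11$ satisfies
\[
0\le\frac{p-1}6-\frac{W(p)}{12}-M(p,4)\le\varepsilon W(p)+C_\varepsilon\,p^{5/12}.
\]
\end{thmA}

\begin{remk}
The primes in the exact formula of Theorem~\ref{thmB} have density $1/32$, and a positive proportion of them have $W(p)>0$. If $W(p)>0$ and the two successive minima of $\Lambda_p$ are comparable, then $W(p)$ has order $\sqrt{\ell_p\,p}$. Theorem~\ref{thmC} then gives the second term of $M(p,4)$ with its constant. It does not do so when $W(p)=O(p^{5/12})$. We expect such primes with $W(p)>0$ to have density zero, but cannot prove it. See Section~\ref{sec5}.
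\end{remk}

Equi-difference codes correspond to packings of hard hexagons \cite{Bax} on a torus. The picture behind \eqref{eq:h} is the network of domain walls between the three densest packings of the plane, which is familiar in statistical physics \cite{HF}. The rounding of a height function in Lemma~\ref{lem:reduce} is borrowed from the theory of dimers \cite{KOS}.

Section~\ref{sec2} translates the problem to the torus and records the tools that we quote. Section~\ref{sec3} solves the packing problem for every $\Lambda$. The three theorems are proved in Section~\ref{sec4}. Section~\ref{sec5} contains an example, estimates for $W(p)$ and an application to splitter sets.

\section{Preliminaries}\label{sec2}

Indices $1,2,3$ are read modulo $3$. Let $V=\LL\otimes\rr$, let $e_1,e_2,e_3$ be the standard basis of $\zz^3$, and let $\one=e_1+e_2+e_3$. We orient $V$ by the form $[x,y]=x_1y_2-x_2y_1$. Put
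\[
d_i=3e_i-\one,\qquad u_i=e_{i-1}-e_{i+1},\qquad K=\zz d_1+\zz d_2 .
\]
The \emph{colour} of $x\in\LL$ is $c(x)=x_1-x_2\bmod3$, so that $K=\ker c$. For $x\in\LL$ we have
\begin{equation}\label{eq:forms}
[d_i,x]=x_{i+1}-x_{i+2}\equiv c(x)\pmod 3,\qquad [u_i,x]=x_i,\qquad c(u_i)=1.
\end{equation}

Let $\Lambda$ have index $n$ in $\LL$, and let $A$ be admissible with rows $a_1,a_2,a_3$. Then
\[
k(A)=\frac{[a_1-a_3,a_2-a_3]}n=\frac{3[a_i,a_{i+1}]}n\in\zz .
\]
Since $3a_i\in nd_1+3\Lambda$, we also have
\begin{equation}\label{eq:class}
[3a_i,\lambda]/n\equiv c(\lambda)\pmod3\qquad(\lambda\in\Lambda).
\end{equation}
The coset $\Lambda+\frac n3d_i$ does not depend on $i$, because $n\LL\subseteq\Lambda$. So admissibility and the value of $F$ are preserved when we permute the rows of $A$, and also when we permute the coordinates of both $A$ and $\Lambda$.

All line sums of $A$ vanish. Hence the three even sums $T_\pi$ add up to zero, as do the three odd ones. Moreover $3a_{ij}$ is the sum of the two $T_\pi$ with $\pi(i)=j$, of which one is even and one is odd. In particular the six sums determine $A$, and
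\begin{equation}\label{eq:entry}
F(A)\ge\tfrac32\max_{i,j}a_{ij}\ge0 .
\end{equation}
So the minimum in \eqref{eq:h} exists and can be found by a finite search.

Two points of $\LL$ are \emph{adjacent} if they differ by some $\pm u_i$. This makes $\LL$ the triangular lattice. Its \emph{up-triangles} are indexed by the $y\in\zz^3$ with coordinate sum $1$, and have $i$-th corner $y-e_i$. Its \emph{down-triangles} are indexed by the $y$ with coordinate sum $-1$, and have $i$-th corner $y+e_i$. In both cases the corners $1,2,3$ are in counterclockwise order. Let $\alpha(\Lambda)$ be the largest number of $\Lambda$-orbits in a $\Lambda$-invariant independent subset of $\LL$.

Now let $q>1$ be prime to $30$. Put $G=(\zz/q\zz)^\times/\{\pm1\}$ and $\Gamma=\langle2,3\rangle\subseteq G$, and define $\gamma\colon\zz^3\to\Gamma$ by $\gamma(y)=2^{y_2}3^{y_3}$. A \emph{packing} of $G$, or of a coset of $\Gamma$, is a subset $P$ for which the triples $\{a,2a,3a\}$, $a\in P$, are disjoint. The uncovered elements are its \emph{holes}.

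The map $\gamma$ identifies $\Gamma$ with $\LL/\Lambda_q$, and also with the set of up-triangles modulo $\Lambda_q$. The three up-triangles at $x\in\LL$ correspond to $\gamma(x)$, $2\gamma(x)$ and $3\gamma(x)$. Therefore packings of $\Gamma$ correspond to $\Lambda_q$-invariant independent sets $I$, and holes correspond to up-triangles with no corner in $I$.

For the rest of this section $q=p\ge11$ is prime. For $t\in\ff_p\setminus\{0,\pm1\}$ write
\[
(x_0,x_1,x_2,x_3)=(1,\ t,\ 1+t,\ 1-t).
\]
A \emph{quadruple} is a set of four distinct elements $sx_0,\dots,sx_3$ of $G$. It is the difference set, modulo sign, of the parallelogram $\{0,s,st,s(1+t)\}$. Suppose that the holes of a packing of $G$ consist of $Q$ disjoint quadruples and $U$ further elements. We call $Q+U$ the \emph{cost} of this arrangement. Adding the $Q$ parallelograms to the equi-difference codewords gives
\begin{equation}\label{eq:cost}
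M(p,4)\ge\frac{p-1}6-\frac{Q+U}3 .
\end{equation}

We use Weil's bound \cite{Weil} in the following form. Let $\chi_1,\chi_2,\chi_3$ be characters of $\ff_p^\times$, not all trivial, and suppose that exactly $r$ of $\chi_1$, $\chi_2$, $\chi_3$, $\chi_1\chi_2\chi_3$ are nontrivial. Then
\begin{equation}\label{eq:weil}
\Bigl|\sum_{t\ne0,\pm1}\chi_1(t)\chi_2(1+t)\chi_3(1-t)\Bigr|\le(r-2)\sqrt p+4-r\le2\sqrt p .
\end{equation}

\begin{lem}\label{lem:box}
Let $B\subseteq G$ have at least $p^{5/6}$ elements, and let $g_1,g_2,g_3\in G$. Then there is $t\ne0,\pm1$ such that $x_r\in g_rBB^{-1}$ for $r=1,2,3$.
\end{lem}

\begin{proof}
Put $f(g)=|B\cap gB|/|B|$. The Fourier coefficients of $f$ on $G$ are nonnegative and add up to $f(1)=1$. The trivial character has coefficient $|B|/|G|\ge2p^{-1/6}$. By \eqref{eq:weil},
\[
\sum_{t\ne0,\pm1}\ \prod_{r=1}^3f(x_r/g_r)\ge\frac{8(p-3)}{\sqrt p}-2\sqrt p>0.\qedhere
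\]
\end{proof}

Finally, we need the weighted form of the Frankl--R\"odl--Pippenger theorem.

\begin{thm}[Kahn \cite{Kahn}]\label{thm:kahn}
For every $\varepsilon>0$ there is $\varepsilon'>0$ with the following property. Give the edges of a $4$-uniform hypergraph nonnegative weights. Suppose that the total weight at each vertex is at most $1$, and that the total weight at each pair of distinct vertices is at most $\varepsilon'$. Then there is a matching whose size is at least $1-\varepsilon$ times the sum of all weights.
\end{thm}

\section{Key Ingredients}\label{sec3}

In this section $\Lambda$ is any sublattice of finite index $n$ in $\LL$. We prove that $n-3\alpha(\Lambda)=h(\Lambda)$.

Consider a finite cubic bipartite graph drawn without crossings on the torus $V/\Lambda$. It may have multiple edges and need not be connected. Orient its edges from black to white, and let $D(M)\in V$ be the total displacement along a set $M$ of edges. The difference of two perfect matchings is a cycle, so their displacements differ by an element of $\Lambda$. By K\"onig's theorem the edges can be partitioned into three perfect matchings $M_1,M_2,M_3$, and $M_1$ may be prescribed. At a vertex $v$, put $\epsilon_v=1$ if $M_1,M_2,M_3$ occur in counterclockwise order, and $\epsilon_v=-1$ otherwise.

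\begin{lem}\label{lem:cross}
We have
\[
\frac1n\bigl[D(M_1)-D(M_3),\,D(M_2)-D(M_3)\bigr]=\frac12\sum_v\epsilon_v .
\]
\end{lem}

\begin{proof}
The left side is the intersection number of the cycles $M_1-M_3$ and $M_2-M_3$. These cycles meet only along the edges of $M_3$. Draw such an edge vertically with its white end on top. If both ends have sign $+1$, then the first cycle passes from upper right to lower left and the second from upper left to lower right. This contributes $+1$. If both ends have sign $-1$, the contribution is $-1$. If the signs differ, the cycles can be pushed apart. Every vertex lies on exactly one edge of $M_3$, and the formula follows.
\end{proof}

\begin{prop}\label{prop:lower}
We have $n-3\alpha(\Lambda)\ge h(\Lambda)$.
\end{prop}

\begin{proof}
Let $I$ be an invariant independent set with $\alpha=\alpha(\Lambda)$ orbits. Call a triangle \emph{empty} if it has no corner in $I$. Modulo $\Lambda$ there are $E=n-3\alpha$ empty triangles of each kind.

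A point $x\notin I$ with $j$ neighbours in $I$ lies in $3-j$ empty up-triangles and $3-j$ empty down-triangles. Join the former to the latter in pairs by noncrossing arcs near $x$, periodically in $x$. Extend the arcs to the centres of the triangles. We obtain a cubic bipartite graph on $V/\Lambda$, whose black and white vertices are the empty down- and up-triangles.

Partition its edges into perfect matchings $M_1,M_2,M_3$. At a vertex $v$, let $\pi_v(j)$ be the number of the corner used by $M_j$. Then $\pi_v\in S_3$ and $\epsilon_v=\sgn\pi_v$. An edge that leaves a down-triangle $y$ by corner $i$ and enters an up-triangle by corner $i'$ ends at $y+e_i+e_{i'}$. Hence, summing over the $2E$ vertices,
\[
m_j:=\sum_ve_{\pi_v(j)}=D(M_j)+\tfrac{2E}3\one .
\]

Modulo $\Lambda$, the vector $m_j$ is the sum of the indices of the empty up-triangles minus the corresponding sum for the empty down-triangles. If all triangles were counted, this difference would be $2ne_1$, by the bijection $y\mapsto y+2e_1$. Each orbit of $I$, with representative $x$, removes $3x+\one$ from the first sum and $3x-\one$ from the second. So $m_j\equiv2ne_1-2\alpha\one\pmod\Lambda$. It follows that
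\[
a_j:=-D(M_j)\equiv-\tfrac{2n}3d_1\equiv\tfrac n3d_1\pmod\Lambda .
\]
Since $m_1+m_2+m_3=2E\one$, the matrix $A$ with rows $a_j$ is admissible. Lemma~\ref{lem:cross} gives $k(A)=\frac12\sum_v\sgn\pi_v$.

Every $\sigma\in S_3$ satisfies $1-\mathrm{fix}(\sigma)\le\frac12(1+\sgn\sigma)$, where $\mathrm{fix}$ counts fixed points. Therefore, for each $\pi\in S_3$,
\[
T_\pi(A)=\sum_v\bigl(1-\mathrm{fix}(\pi^{-1}\pi_v)\bigr)\le E+\sgn(\pi)k(A).
\]
Thus $h(\Lambda)\le F(A)\le E$.
\end{proof}

For the opposite inequality we first simplify the matrix.

\begin{lem}\label{lem:reduce}
If $A$ is admissible and $|k(A)|\ge2$, then there is an admissible $A'$ with $|k(A')|<|k(A)|$ and $F(A')\le F(A)$.
\end{lem}

\begin{proof}
After exchanging two rows we may assume $k=k(A)\ge2$. By Pick's theorem, the triangle $a_1a_2a_3$ contains a point $b\in a_3+\Lambda$ that is not a vertex. Write it as a convex combination $b=\sum\beta_ja_j$.

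Let $\Lambda'\subseteq\Lambda$ be the sublattice of index $k$ generated by the differences $a_i-a_j$. The lattice $\frac1k\Lambda'$ contains $\Lambda$ with index $k$. Take its points as black vertices, and join each of them, say $x$, to the three white vertices $x+a_j/k$. This is a honeycomb. Its quotient by $\Lambda$ has $2k$ vertices. The edges with displacement $a_j/k$ form a perfect matching $M_j$ with $D(M_j)=a_j$, and all signs $\epsilon_v$ are $+1$.

Lift the real cycle $\sum\beta_jM_j-M_3$ to the plane. There it is the boundary $\partial H$ of a real function $H$ on the hexagons. Translation by $\lambda\in\Lambda$ changes $H$ by the constant $\pm[b-a_3,\lambda]/n$, which is an integer. So $H-\lfloor H\rfloor$ is periodic, and $M=M_3+\partial\lfloor H\rfloor$ is a chain on the torus with the same boundary as $M_3$ and with $D(M)=b$. The coefficient of $M$ on an edge of $M_j$ is the floor or the ceiling of $\beta_j$. Hence $M$ is a perfect matching.

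Extend $M'_1=M$ to a partition $M'_1,M'_2,M'_3$, and let $A'$ have rows $a'_j=D(M'_j)$. This matrix is admissible. At a vertex $v$, define $\sigma_v\in S_3$ by the condition that the edge of $M'_j$ at $v$ belongs to $M_{\sigma_v(j)}$. Counting every edge at both ends, and using Lemma~\ref{lem:cross}, we get
\[
a'_j=\frac1{2k}\sum_va_{\sigma_v(j)},\qquad k(A')=\frac12\sum_v\sgn\sigma_v .
\]
Consequently
\[
T_\pi(A')-\sgn(\pi)k(A')=\frac1{2k}\sum_v\Bigl(T_{\pi\sigma_v^{-1}}(A)-\sgn(\pi\sigma_v^{-1})k\Bigr)\le F(A).
\]
Finally, the triangle $a'_1a'_2a'_3$ lies inside $a_1a_2a_3$ and has $b$ as a vertex. So its area is smaller, and $|k(A')|<k$.
\end{proof}

\begin{prop}\label{prop:k0}
Let $A$ be admissible with $k(A)=0$. Then there is an admissible $A'$ with rows $a,a,-2a$ and $F(A')\le F(A)$. Moreover $n-3\alpha(\Lambda)\le F(A)$.
\end{prop}

\begin{proof}
The rows of $A$ lie on a line through $0$, and the points of their coset on this line are equally spaced. If two rows are at least two steps apart, move each of them one step towards the other. The new matrix is a convex combination of $A$ and a row permutation of $A$. So $k$ remains $0$ and $F=\max T_\pi$ does not increase. The process ends with two equal rows, which gives $A'$.

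Put $v=-3a$ and $f=F(A')=\max_iv_i$. We may assume $f<n$. By \eqref{eq:class},
\[
\theta(x)=\tfrac13\bigl(c(x)+[v,x]/n\bigr)
\]
defines a homomorphism $\LL/\Lambda\to\rr/\zz$. By \eqref{eq:forms} we have $\theta(u_i)=\frac13(1-v_i/n)$. Since $-2f\le v_i\le f$, this is at distance at least $\frac13(1-f/n)$ from $0$. So the preimage of any half-open arc of that length is independent. On average such a preimage has $(n-f)/3$ elements.
\end{proof}

\begin{prop}\label{prop:k1}
Let $A$ be admissible with $|k(A)|=1$, and suppose that $F(A')>F(A)$ for every admissible $A'$ with $k(A')=0$. Then $n-3\alpha(\Lambda)\le F(A)$.
\end{prop}

\begin{proof}
We first put $A$ in a normal form. For real numbers $\sigma_1,\sigma_2,\sigma_3,\tau$, let
\begin{equation}\label{eq:normal}
b_1=\sigma_1d_1,\qquad b_2=(\sigma_2-\tau)d_2,\qquad b_3=\sigma_3d_3+\tau d_1,
\end{equation}
and consider the matrix with rows $a_j=\frac13(b_1+b_2+b_3)-b_j$. Put $T=\sigma_1+\sigma_2+\sigma_3$. The even sums $T_\pi$ of this matrix are $T$, $T-3\tau$ and $3\tau-2T$. Its odd sums are the three numbers $T-3\sigma_i$. Hence every matrix with zero line sums has this form.

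Permuting rows and coordinates, we may assume that $T$ is the largest of the six sums of $A$ and that $T-3\tau\ge3\tau-2T$. In other words,
\[
\sigma_i\ge0,\qquad 0\le\tau\le T/2 .
\]
Note that $F(A)\ge T-1$.

Put $k=k(A)$. By \eqref{eq:class}, the vectors
\[
a_2-a_1=\sigma_1d_1-(\sigma_2-\tau)d_2,\qquad a_1-a_3=\sigma_3d_3-(\sigma_1-\tau)d_1
\]
of $\Lambda$ both have colour $k$. If a vector $xd_i-yd_{i+1}$ lies in $\LL$, then $x-y$ and $3x$ are integers and its colour is $-3x$. Therefore
\begin{equation}\label{eq:int}
\tau\in\zz,\qquad\sigma_1,\sigma_2,\sigma_3\in\zz-k/3 .
\end{equation}

We claim that $\tau<\min\sigma_i$. Suppose not, and let $\sigma_j$ be the minimum. The intervals $[\sigma_j,\sigma_j+\sigma_{j+1}]$ and $[\sigma_{j+1},\sigma_{j+1}+\sigma_{j+2}]$ cover $[\sigma_j,T-\sigma_j]$. So $\sigma_i\le\tau\le\sigma_i+\sigma_{i+1}$ for some $i$. By \eqref{eq:normal}, the coordinates of $-3a_i$ are, in some order,
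\[
T-3(\tau-\sigma_i),\qquad T-3(\sigma_i+\sigma_{i+1}-\tau),\qquad T-3(\sigma_i+\sigma_{i-1}).
\]
The quantities in parentheses are nonnegative, and by \eqref{eq:int} they lie in $\frac13\zz\setminus\zz$. So the matrix $A'$ with rows $a_i,a_i,-2a_i$ has $F(A')\le T-1\le F(A)$. This contradicts the hypothesis and proves the claim.

Thus $s_1=\sigma_1-\tau$, $s_2=\sigma_2-\tau$ and $s_3=\sigma_3$ are positive. Write $(X,Y)$ for the vector $Xd_1+Yd_2$, so that $K=\zz^2$. The lattice $\Lambda$ has the basis
\[
\lambda=b_1-b_3=(s_1+s_3,\ s_3),\qquad\mu=b_2-b_3=(s_3-\tau,\ s_2+s_3).
\]
We put $\nu=\lambda-\mu=(s_1+\tau,-s_2)$. Since $[d_1,d_2]=3$,
\[
nk=[\lambda,\mu]=3(s_1s_2+s_2s_3+s_3s_1+\tau s_3)>0 .
\]
Hence $k=1$, and the numbers $r_i=s_i-\frac23$ are nonnegative integers.

Let $Z\subset K$ be the set of integer points of the hexagon
\[
0\le X\le r_1+r_3+\tau,\qquad 0\le Y\le r_2+r_3,\qquad -r_2\le X-Y\le r_1+\tau,
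\]
with the block $0\le X<\tau$, $0\le Y\le r_2$ removed. Counting, and using $T=s_1+s_2+s_3+2\tau$, we find
\[
|Z|=r_1r_2+r_2r_3+r_3r_1+r_1+r_2+r_3+1+\tau r_3=\frac{n-T+1}3 .
\]

For each $u_i$, the numbers $|X|$, $|Y|$ and $|X-Y|$ are at most $\frac23$. So two points are distinct and nonadjacent as soon as one of $X$, $Y$, $X-Y$ differs by at least $1$ between them. We check this for a point of $Z$ and a point of $Z+\omega$, where $0\ne\omega\in\Lambda$. Up to sign, $\omega$ has one of the following three forms, with integers $i\ge0$ and $j\ge1$.
\begin{itemize}
\item $\omega=j\mu+i\lambda$ or $\omega=j\mu-i\nu$. Then $Y(\omega)\ge r_2+r_3+\frac43$, while $Y$ varies by at most $r_2+r_3$ on $Z$.
\item $\omega=j\nu+i\lambda$. Then $(X-Y)(\omega)\ge r_1+r_2+\tau+\frac43$, while $X-Y$ varies by at most $r_1+r_2+\tau$ on $Z$.
\item $\omega=j\lambda$. Every point of $Z$ has $X\ge\tau$ or $Y\ge r_2+1$. So every point of $Z+\omega$ has $X\ge r_1+r_3+\tau+\frac43$ or $Y\ge r_2+r_3+\frac53$.
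\end{itemize}
Hence $Z+\Lambda$ is independent and has $|Z|$ orbits. This gives $n-3\alpha(\Lambda)\le T-1\le F(A)$.
\end{proof}

\begin{thm}\label{thm:torus}
For every sublattice $\Lambda$ of finite index $n$ in $\LL$,
\[
\alpha(\Lambda)=\frac{n-h(\Lambda)}3 .
\]
The minimum in \eqref{eq:h} is attained with $|k(A)|\le1$. Moreover, there are an admissible $A$ and a vector $z\in V$ such that each $a_j+z$ is a nonnegative combination of $-d_1,-d_2,-d_3$, with all nine coefficients adding up to at most $h(\Lambda)+1$.
\end{thm}

\begin{proof}
Among the matrices with $F(A)=h(\Lambda)$, choose one with $|k(A)|$ least. Then $|k(A)|\le1$ by Lemma~\ref{lem:reduce}. Proposition~\ref{prop:k0} or \ref{prop:k1} gives $n-3\alpha(\Lambda)\le h(\Lambda)$, and Proposition~\ref{prop:lower} gives the converse.

If $k(A)=0$, we may take the rows to be $a,a,-2a$. With $z=-a$, the vectors $a_j+z$ are $0$, $0$ and $v=-3a$, and
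\[
v=\sum_i\frac{h(\Lambda)-v_i}3\,(-d_i).
\]
These coefficients are nonnegative and add up to $h(\Lambda)$. If $|k(A)|=1$, choose $z$ with $a_j+z=-b_j$ in \eqref{eq:normal}. The coefficients are then nonnegative and add up to $T\le h(\Lambda)+1$.
\end{proof}

\section{Proofs of the Main Results}\label{sec4}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The elements $a,2a,3a$ of $\zz/m\zz$ have the same additive order. So the problem splits according to this order $q\mid m$, and then according to the $\ell_q$ cosets of $\Gamma$ in $G$. By Theorem~\ref{thm:torus}, an optimal packing of each coset has $h(\Lambda_q)$ holes. There are $(m-1)/2$ pairs $\pm a$ in all, and each codeword uses three of them.
\end{proof}

From now on $p\ge11$ is prime. We write $\Lambda,\ell,h,W$ for $\Lambda_p,\ell_p,h(\Lambda_p),W(p)$, and $n=|\Gamma|=(p-1)/(2\ell)$. Fix an optimal packing $P$ of $\Gamma$, and let $\mathcal H$ be its set of $h$ holes.

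The following observation will be used twice. Suppose that the four cosets $sx_r\Gamma$ are distinct, and pack them by the sets $sx_rP$. Then their holes split into the $h$ quadruples
\begin{equation}\label{eq:four}
\{syx_0,\ syx_1,\ syx_2,\ syx_3\},\qquad y\in\mathcal H .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By the Cauchy--Davenport theorem and Vosper's theorem \cite{Vos}, a $4$-subset ${\bf x}$ of $\ff_p$ has $|{\bf x}-{\bf x}|\ge7$, with equality only for arithmetic progressions. So a code with $E$ equi-difference codewords has size at most
\[
E+\Bigl\lfloor\frac14\Bigl(\frac{p-1}2-3E\Bigr)\Bigr\rfloor .
\]
This expression is nondecreasing in $E$. Taking $E=M^e(p,4)$ and using Theorem~\ref{thmA} gives the upper bound.

We have $4\mid\ell$ exactly when $p\equiv1\pmod8$ and both $2$ and $3$ are fourth powers. For $p\equiv1\pmod 8$, write $p=a^2+b^2$ with $b$ even. Then $2$ is a fourth power if and only if $8\mid b$, and $3$ is a fourth power if and only if $3\mid b$; see \cite[Chapter~7]{BEW}. So $4\mid\ell$ if and only if $p=x^2+576y^2$.

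Assume this, and let $\chi$ be a character of order $4$. It is trivial on $-1$, $2$ and $3$. It suffices to find $t$ for which $\chi(x_0),\dots,\chi(x_3)$ are distinct. Indeed, let $s$ run over representatives of the cosets of $\Gamma$ in $\ker\chi\subset G$. Then the $sx_r\Gamma$ are all the cosets of $\Gamma$, and \eqref{eq:four} gives a packing of cost $W/4$. The formula follows from \eqref{eq:cost}.

Let $N$ be the number of such $t$. Expanding the condition in characters gives
\[
256N=\sum_{m\in(\zz/4\zz)^4}\overline{R(m)}\sum_{t\ne0,\pm1}\prod_{r=0}^3\chi(x_r)^{m_r},
\qquad R(m)=\sum_{\sigma}i^{\sum_r m_r\sigma(r)},
\]
where $\sigma$ runs over the $24$ permutations of $\{0,1,2,3\}$.

Replacing $\sigma$ by $\sigma+1$ shows that $R(m)=0$ unless $\sum m_r=0$. The value $|R(m)|$ is unchanged when we permute the entries of $m$ or add a constant to all of them. Under these operations each of the $64$ remaining vectors reduces to $(0,0,0,0)$, $(0,0,1,3)$ or $(0,0,2,2)$. Hence $|R(m)|=24$ for the four constant vectors, and $|R(m)|=8$ for the other sixty. Of these sixty, $18$ have four nonzero entries, $24$ have three and $18$ have two. By \eqref{eq:weil},
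\begin{align*}
256N&\ge24(p-3)-(3\cdot24+18\cdot8)\,2\sqrt p-24\cdot8\,(\sqrt p+1)-18\cdot8\cdot2\\
&=24\,(p-26\sqrt p-23).
\end{align*}
This is positive for $p>730$. The only smaller primes of the form $x^2+576y^2$ are $577$ and $601$.

Let $p=577$. Since $5$ is a nonsquare, we may take $\chi(5)=i$. The congruences $81\cdot7\equiv-10$, $3\cdot5\cdot7\cdot11\equiv1$ and $4\cdot11\cdot13\equiv-5$ show that $\chi$ takes the values $-i,1,i,-1$ on $13,2,15,11$. So $t=2/13$ works.

Let $p=601$. Since $7$ is a nonsquare, we may take $\chi(7)=i$. The congruences $5^6\equiv-1$, $21\cdot29\equiv8$ and $32\cdot19\equiv7$ show that $\chi$ takes the values $1,-1,-i,i$ on $24,5,29,19$. So $t=5/24$ works.
\end{proof}

When $\ell=1$ there is only one coset, and the four holes of a quadruple must come from the same torus. We obtain them by rearranging the packing.

\begin{proof}[Proof of Theorem~\ref{thmC}]
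The first inequality is part of Theorem~\ref{thmB}. By \eqref{eq:cost}, it remains to find a packing of $G$ with cost at most $(\frac14+\varepsilon)W+O_\varepsilon(p^{5/12})$. We may assume that $\varepsilon<1$ and that $p$ is large in terms of $\varepsilon$. Let $\rho$ be the Euclidean length of a shortest nonzero vector $\mu\in\Lambda$. Put $\eta=\varepsilon/44$, and let $\ell_0\ge24$ be large in terms of $\varepsilon$.

\smallskip
\noindent\emph{Case 1: $\ell>\ell_0$.}
Each ratio $x_r/x_{r'}$ with $r\ne r'$ is a fractional linear function of $t$. So it lies in a given coset of $\Gamma$ for at most $(p-1)/\ell$ values of $t$. Hence the number $N$ of $t$ for which the four cosets $x_r\Gamma$ are distinct satisfies
\[
N\ge p-3-6(p-1)/\ell\ge(p-1)/2 .
\]
For each such $t$ and each $s\in G/\Gamma$, give weight $1/(4N)$ to the edge $\{sx_r\Gamma\mid0\le r\le3\}$, adding the weights of edges that coincide. Every vertex of $G/\Gamma$ receives total weight $1$. Every pair receives at most $12(p-1)/(4N\ell)\le6/\ell$.

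By Theorem~\ref{thm:kahn}, there is a matching that covers all but at most $\varepsilon\ell$ cosets. Use \eqref{eq:four} on its edges, and a translate of $P$ on each remaining coset. The cost is at most $(\frac14+\varepsilon)\ell h$.

\smallskip
In the other two cases $\ell\le\ell_0$. It is then enough to pack $\Gamma$ with cost at most $(\frac14+\varepsilon)h+O_\varepsilon(p^{5/12})$, and to copy this packing to every coset.

\smallskip
\noindent\emph{Case 2: $\ell\le\ell_0$ and $\rho\le\eta h$.}
Define a homomorphism $\psi\colon\Gamma\to\rr/\zz$ by $\psi(\gamma(x))=[\mu,x]/n$ for $x\in\LL$. Let $g\le\rho$ be the greatest common divisor of the coordinates of $\mu$. The image of $\psi$ consists of the multiples of $g/n$, and each fibre has $g$ elements. Note that $g/n\le\eta$, because $h\le n$.

The set $B=\psi^{-1}([0,\eta])$ has at least $\eta n\ge p^{5/6}$ elements. For $r=1,2,3$ choose $g_r\in\Gamma$ with $\psi(g_r)$ within $\eta$ of $r/4$. Lemma~\ref{lem:box} gives a $t$ such that each $x_r$ lies in $\Gamma$ and $\psi(x_r)$ is within $2\eta$ of $r/4$.

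For $\theta\in\rr/\zz$ put $J_r=\theta+[r/4,(r+1)/4)$, where $0\le r\le3$. Form a packing of $\Gamma$ by taking, for each $r$, those triples of $x_rP$ that lie entirely in $\psi^{-1}(J_r)$. The values of $\psi$ on one triple differ by at most $\rho/n$. So the triples cut by the endpoints of the arcs account for at most $12\rho$ holes. The other holes are the elements $x_ry$ with $y\in\mathcal H$ and $\psi(x_ry)\in J_r$.

Every $y\in\mathcal H$ with $\psi(y)\in\theta+[2\eta,\frac14-2\eta)$ contributes a full quadruple. Any other $y$ that contributes has $\psi(y)$ within $2\eta$ of $\theta$ or of $\theta+\frac14$, and it contributes at most four holes. Averaging over $\theta$, we find a packing of cost at most
\[
\frac h4+32\eta h+12\rho\le\Bigl(\frac14+\varepsilon\Bigr)h .
\]

\smallskip
\noindent\emph{Case 3: $\ell\le\ell_0$ and $\rho>\eta h$.}
Put $\delta=p^{5/12}$. Implied constants may depend on $\varepsilon$. If $h=O(\delta)$, then $P$ itself will do. So we may assume that $\rho/\delta$ exceeds any given constant depending on $\varepsilon$. We construct a packing of cost $h/4+O(\delta)$ in four steps.

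\emph{Step 1: walls.} Take $A$ and $z$ from Theorem~\ref{thm:torus}. For $j=1,2,3$, join $0$ to $a_j+z$ by a path of at most three segments, each directed along some $-d_i$. We call these oriented segments \emph{walls}. Their total length is at most $(h+1)|d_1|$.

The three paths have the same endpoints in $V/\Lambda$. So their sum is a cycle modulo $3$, and its homology class is that of $\sum_j(a_j-a_1)=-3a_1\in\Lambda$. To \emph{move} a segment will mean to translate it and to join its new endpoints to its old ones by two short walls, called \emph{connectors}. This changes neither the boundary nor the class of the cycle.

Lift such a cycle periodically to $V$, and suppose that it avoids $\LL$. On its complement there is a locally constant function $\varphi$ with values in $\zz/3\zz$ that increases by $1$ whenever a wall is crossed from left to right. Computing intersection numbers and using \eqref{eq:class}, we get
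\[
\varphi(x+\lambda)-\varphi(x)\equiv[3a_1,\lambda]/n\equiv c(\lambda)\pmod3\qquad(\lambda\in\Lambda).
\]
Hence $I_0=\{x\in\LL\mid c(x)=\varphi(x)\}$ is $\Lambda$-invariant, and
\[
I=\{x\in I_0\mid x+u_1,\ x+u_2,\ x+u_3\notin I_0\}
\]
is an invariant independent set. Away from the walls $I$ agrees with a colour class, and a colour class meets every triangle. So all holes of $I$ lie within a bounded distance of the walls.

\emph{Step 2: the holes along a straight wall.} Consider a region in which the only wall is a segment of the line $[d_i,x]=\theta$, directed along $-d_i$, with $\theta\notin\zz$. There $\varphi$ equals some $\varphi_0$ for $[d_i,x]<\theta$, and $\varphi_0+1$ for $[d_i,x]>\theta$. Let $\theta_0\equiv\varphi_0\pmod3$ be the integer with $\theta_0+1<\theta<\theta_0+4$.

The numbers $[d_i,u_j]$ are $1,1,-2$. So by \eqref{eq:forms}, in the interior of the region, $I$ consists of the rows
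\[
[d_i,x]=\dots,\ \theta_0-3,\ \theta_0,\ \theta_0+4,\ \theta_0+7,\ \dots
\]
The form $[d_i,\cdot]$ takes three consecutive values on the corners of an up-triangle. Therefore the holes there form a single progression $y+\zz d_i$. If the wall is moved by $\kappa\in K$, then this progression is translated by $\kappa$, since $\kappa$ preserves colours.

\emph{Step 3: general position.} As $h<\rho/\eta$, we can cut the walls into $O(1)$ pieces of length at most $\rho/10$. Move the pieces one at a time, perpendicularly and by $O(\delta)$, so that distinct parallel pieces are at distance at least $100\delta$ on the torus. This is possible because each earlier piece has at most one translate nearby, which forbids an interval of shifts of length $200\delta$. We can also arrange that the lines of the pieces, and all connectors, avoid $\LL$.

Now set aside the points of each piece that are within $100\delta$ of its ends, of a connector, or of a nonparallel piece. They form $O(1)$ intervals of total length $O(\delta)$. The rest of the pieces consists of $O(1)$ intervals, which we call \emph{free}.

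\emph{Step 4: forming quadruples.} Let
\[
B=\gamma\bigl(\{Xd_1+Yd_2\mid X,Y\in\zz,\ 0\le X,Y\le\delta\}\bigr).
\]
Since $\rho/\delta$ is large, $|B|\ge\delta^2=p^{5/6}$. Every element of $BB^{-1}$ is $\gamma(\kappa)$ for some $\kappa\in K$ with $|\kappa|\le5\delta$.

Take a free interval of length $L|d_i|$, parallel to $d_i$, and cut it into four equal parts numbered $0,\dots,3$. Let $y_r$ be a hole nearest to the midpoint of part $r$. Apply Lemma~\ref{lem:box} with $g_r=\gamma(y_r)/\gamma(y_0)$. It gives $t$ and vectors $\kappa_r\in K$, with $\kappa_0=0$ and $|\kappa_r|\le5\delta$, such that
\[
\gamma(y_r+\kappa_r)=x_r\,\gamma(y_0)\qquad(0\le r\le3).
\]
Move part $r$ by $\kappa_r$, with connectors that avoid $\LL$. Do this for every free interval, each with its own $t$.

By Step 3, Step 2 applies along each moved part, except within $O(\delta)$ of its ends. So for every integer $j$ with $|j|\le L/8-O(\delta)$, the four up-triangles $y_r+\kappa_r+jd_i$ are holes. Their images in $\Gamma$ are the elements $x_r\,\gamma(y_0+jd_i)$, which form a quadruple. These quadruples are disjoint, and in total there are at most $(h+1)/4$ of them.

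Every other hole lies within a bounded distance of one of $O(1)$ segments of length $O(\delta)$. So there are $O(\delta)$ other holes, and the cost is at most $h/4+O(\delta)$. This completes the proof.
\end{proof}

\section{Applications}\label{sec5}

We first evaluate the formulas for the smallest prime $x^2+576y^2$.

\begin{exmp}
Let $p=577$. Then $\ell_p=4$ and $n=72$, and $\Lambda_p$ has the basis $v=(0,-9,9)$, $(-8,6,2)$. The matrix with rows $-v/3$, $-v/3$, $2v/3$ is admissible and has $F=9$.

The first column of any admissible matrix consists of multiples of $8$. If this column is nonzero, then $F\ge12$ by \eqref{eq:entry}. If it is zero, then the rows lie on $\rr v$, and the reduction in Proposition~\ref{prop:k0} gives $F\ge9$. Hence $W(577)=36$, and
\[
M^e(577,4)=84,\qquad M(577,4)=93,
\]
whereas $(p-1)/6=96$.
\end{exmp}

Next we consider the size of $W(p)$. Let $\rho_p$ be the length of a shortest nonzero vector of $\Lambda_p$.

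\begin{prop}\label{prop:size}
We have $W(p)=0$ if and only if $\Lambda_p\subseteq K$. Otherwise
\[
\ell_p\,\rho_p\ll W(p)\ll p/\rho_p .
\]
In particular, for each $\varepsilon>0$ and all primes outside a set of density zero, either $W(p)=0$ or $p^{1/3-\varepsilon}\le W(p)\le p^{2/3+\varepsilon}$.
\end{prop}

\begin{proof}
Write $n$ for the index of $\Lambda_p$. By \eqref{eq:entry}, $h(\Lambda_p)=0$ if and only if the zero matrix is admissible. This means $nd_1/3\in\Lambda_p$, which by \eqref{eq:forms} is equivalent to $\Lambda_p\subseteq K$.

If $A\ne0$ is admissible, then some $3a_j$ is a nonzero vector of $\Lambda_p$. So \eqref{eq:entry} gives the lower bound. By Minkowski's second theorem, every coset of $\Lambda_p$ contains a vector $a$ of length $O(n/\rho_p)$. The matrix with rows $a,a,-2a$ gives the upper bound.

Finally, there are $O(Y^2)$ nonzero vectors of length at most $Y$ in $\LL$. Each lies in $\Lambda_p$ for $O(Y)$ primes $p$, because $2$ and $3$ are multiplicatively independent. So $\rho_p\le Y$ for only $O(Y^3)$ primes.
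\end{proof}

The first assertion recovers the known criterion for a perfect equi-difference code: there must be a homomorphism $\Gamma\to\zz/3\zz$ with $2\mapsto1$ and $3\mapsto-1$. This fails whenever neither $2$ nor $6$ is a cube modulo $p$.

The primes $x^2+576y^2$ are those that split completely in $\mathbb Q(\zeta_8,\sqrt[4]2,\sqrt[4]3)$. This field has degree $32$ and contains $\zeta_3$. By Chebotarev's theorem, $2$ and $6$ are both noncubes for a proportion $4/9$ of these primes. So Theorem~\ref{thmB} determines $M(p,4)$ on a set of primes of density at least $1/72$ on which $M(p,4)<(p-1)/6$.

For the remaining primes, Theorem~\ref{thmC} shows that
\[
\frac{p-1}6-M(p,4)\sim\frac{W(p)}{12}
\]
along every sequence with $W(p)/p^{5/12}\to\infty$. The gap between this exponent and the exponent $1/3$ in Proposition~\ref{prop:size} is the reason why we cannot state this relation for almost all primes with $W(p)>0$.

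We end with splitter sets, which give codes correcting one error of limited magnitude \cite{YZZG,YCFG}. A \emph{$B[0,3](m)$ set} is a set $B\subseteq\zz/m\zz$ such that the $3|B|$ products $b,2b,3b$ with $b\in B$ are distinct and nonzero. For $B[-3,3](m)$ sets the multipliers are $\pm1,\pm2,\pm3$. When $m$ is prime to $30$, the largest size of a $B[-3,3](m)$ set is $M^e(m,4)$, which is given by Theorem~\ref{thmA}. The proof of that theorem, without the identification of $a$ with $-a$, also settles the other case.

\begin{cor}
Let $m>1$ be prime to $6$. For $q\mid m$, let $\ell_q^+$ be the index of $\langle2,3\rangle$ in $(\zz/q\zz)^\times$, and let $\Lambda_q^+=\{x\in\LL\mid2^{x_2}3^{x_3}\equiv1\pmod q\}$. Then the largest size of a $B[0,3](m)$ set is
\[
\frac13\Bigl(m-1-\sum_{q\mid m,\ q>1}\ell_q^+\,h(\Lambda_q^+)\Bigr).
\]
\end{cor}

\end{document}
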